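\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sg}{\varsigma}
\newcommand{\nuto}{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Szab\'o's differential and Steenrod squares]
{Szab\'o's differential and Steenrod squares\\ on Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 55S10}
\keywords{Khovanov homology, Khovanov homotopy type, Steenrod square,
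Szab\'o spectral sequence}

\begin{abstract}
We prove that the first differential in Szab\'o's geometric spectral sequence
is given, for every link, by the formula
$d_2=\Sq^2\nu+\Sq^1\nu\Sq^1+\nu\Sq^2$. Here $\Sq^1$ and $\Sq^2$ come from the
Khovanov homotopy type, and $\nu$ is the operator that splits Khovanov homology
over $\Z_2$ into two copies of the reduced one. As a result, the square on
unreduced homology is determined by reduced data that include $d_2$. If the
reduced homology is torsion-free and occupies two adjacent diagonals, then
$\Sq^2$ and $d_2$ determine each other. The proof rests on a description of
$\Sq^2$ as the difference between two orientations of a finite set.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be an oriented link in $S^3$. Khovanov~\cite{Kh} associated with a
diagram of $L$ a bigraded cochain complex, built on the cube of resolutions,
whose homology $\Kh^{i,j}(L)$ is an invariant of $L$. We take coefficients in
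$\Z_2$ unless the contrary is stated. The Khovanov differential uses only the
edges of the cube. There are two well-known ways to extract further invariants
from its faces of higher dimension. The first one comes from homotopy theory.

\begin{thm}[Lipshitz--Sarkar~\cite{LS1,LS2}]
For every $j$ there is a spectrum $\mathcal X^j(L)$ with cohomology
$\Kh^{*,j}(L)$ whose stable homotopy type is an invariant of $L$. Hence the
Steenrod squares $\Sq^k$ act on $\Kh(L)$ with bidegree $(k,0)$. The operation
$\Sq^1$ is the Bockstein homomorphism, and $\Sq^2$ is given by an explicit
formula involving the $2$-faces of the cube.
\end{thm}

The second one is modeled on the spectral sequence of Ozsv\'ath and
Szab\'o~\cite{OS} that converges to the Heegaard Floer homology of the double
branched cover.

\begin{thm}[Szab\'o~\cite{Sz}]
There is a combinatorially defined spectral sequence with $E_2=\Kh(L)$ whose
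differential $d_k$ has bidegree $(k,2k-2)$. Its pages $E_k$, $k\ge2$, are
invariants of $L$.
\end{thm}

Szab\'o's spectral sequence is expected to agree with the Floer-theoretic one.
Its differential $d_2$ is defined by a table that prescribes a map for each of
sixteen oriented planar configurations. Both $d_2$ and $\Sq^2$ have been
computed for many knots, notably by Seed~\cite{Se1,Se2}, and both are non-zero
for the torus knot $T(3,4)$. Yet they have different bidegrees and unrelated
definitions, and to our knowledge no relation between them has been
established. This leaves the following problem.

\begin{problem}\label{prob}
Can Szab\'o's differential $d_2$ be recovered from the Steenrod operations on
Khovanov homology?
\end{problem}

Since the Steenrod squares preserve the grading $j$, any such formula needs one
more ingredient. Let $\nu$ send a Khovanov generator to the sum of all
generators obtained from it by changing one label $x$ to $1$. Let $d_T$ be
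Turner's differential on $\Kh(L)$, of bidegree $(1,2)$, see~\cite{Tu} and
Section~\ref{sec:complex}. Given a base point on $L$, we regard the reduced
homology $\rKh{}^{i,j}(L)$ as a subspace of $\Kh^{i,j-1}(L)$, represented by
the generators with the label $x$ on the marked circle.

\begin{thm}[Shumakovitch~\cite{Sh1,Sh2}]\label{thm:nu}
The map $\nu$ induces a differential of bidegree $(0,2)$ on $\Kh(L)$. It is
injective on $\rKh(L)$, and $\Kh(L)=\rKh(L)\oplus\nu\,\rKh(L)$. Moreover,
$d_T=\Sq^1\nu+\nu\Sq^1$.
\end{thm}

Our main result solves Problem~\ref{prob}. Each of $d_2$ and $\Sq^2$ involves a
choice between two mirror-image conventions, and we choose them compatibly, see
Convention~\ref{conv}.

\begin{thm}\label{thm:main}
For every link $L$, the following identity holds on $\Kh(L)$:
\[
d_2=\Sq^2\nu+\Sq^1\nu\Sq^1+\nu\Sq^2 .
\]
\end{thm}

The right-hand side is the result of applying $\Sq^2$ to $\nu$, for the usual
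action of the Steenrod algebra on the endomorphisms of a module. In the same
sense, $d_T$ is $\Sq^1$ applied to $\nu$. The proof gives more than a comparison:
Szab\'o's table is its output, entry by entry.

The operations $\Sq^1$, $\Sq^2$, $d_T$ and $d_2$ preserve $\rKh(L)$. We mark
their restrictions with a tilde.

\begin{cor}\label{cor:block}
In the decomposition $\Kh(L)=\rKh(L)\oplus\nu\,\rKh(L)$ we have
\[
\Sq^2=\begin{pmatrix}
\widetilde{\Sq}{}^2&\widetilde d_2+\widetilde d_T\,\widetilde{\Sq}{}^1\\[1mm]
0&\widetilde{\Sq}{}^2
\end{pmatrix},\qquad
d_2=\begin{pmatrix}\widetilde d_2&0\\0&\widetilde d_2\end{pmatrix}.
\]
\end{cor}

\begin{cor}\label{cor:rank}
Suppose that the reduced integer Khovanov homology of $L$ has no direct summand
$\Z_2$. Then, for all $i$ and $j$,
\begin{equation}\label{eq:rank}
\rk\bigl(\Sq^2\big|_{\Kh^{i,j}(L)}\bigr)\ \ge\
\rk\bigl(\widetilde d_2\big|_{\rKh{}^{i,j-1}(L)}\bigr).
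\end{equation}
In particular, if $d_2\ne0$, then some $\mathcal X^j(L)$ is not a wedge of Moore
spectra. If, in addition, $\rKh(L)$ is supported on two adjacent diagonals
$2i-j=const$, then
\[
\Sq^2(v+\nu w)=\widetilde d_2w\qquad\text{for all }v,w\in\rKh(L).
\]
In this case \eqref{eq:rank} is an equality, and the Khovanov homotopy type
determines the bigraded page $E_3$ of Szab\'o's spectral sequence.
\end{cor}

\begin{example}
The reduced integer homology of $8_{19}=T(3,4)$ is free of rank five, with
generators in bidegrees $(0,6)$, $(2,10)$, $(3,12)$, $(4,12)$ and $(5,16)$.
By~\cite{LS2}, the map $\Sq^2\colon\Kh^{2,11}\to\Kh^{4,11}$ has rank one.
Corollary~\ref{cor:rank} identifies it with
$\widetilde d_2\colon\rKh{}^{2,10}\to\rKh{}^{4,12}$. So the reduced page $E_3$
has dimension $3$, which is the rank of the Heegaard Floer homology of the
double branched cover.
\end{example}

The closest earlier result is the formula for $d_T$ in Theorem~\ref{thm:nu}. We
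use it, together with the count of paths along an edge on which it is based
(Lemma~\ref{lem:edge}). Turner's maps are also known to interact with Szab\'o's
complex~\cite{Sz,SSS}. A cochain formula for Steenrod squares in terms of
ordered sets was found by Cantero Mor\'an~\cite{CM}, and
Rajapakse~\cite{R} identified its second square with that of~\cite{LS2}. Our
Proposition~\ref{prop:sq} is a formula of a similar kind, which we derive
directly from~\cite{LS2}. We prove nothing about $d_k$ for $k>2$.

Section~\ref{sec:defs} collects the definitions. In Section~\ref{sec:main} we
rewrite the formula for $\Sq^2$ and reduce Theorem~\ref{thm:main} to
Lemma~\ref{lem:key}, a statement about a single face of the cube. That lemma is
proved in Section~\ref{sec:lemma}.

\section{Definitions and auxiliary facts}\label{sec:defs}

\subsection{Orientations of finite sets}
An {\em orientation} of a finite set $S$ is a generator of
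$\Lambda^{|S|}\Z^S$. Every set has two orientations, and an ordering of $S$
determines one of them. The {\em difference} of two orientations is
$0\in\Z_2$ if they are equal and $1\in\Z_2$ otherwise. Orientations of disjoint
sets can be multiplied, and factors of even cardinality commute with all the
others. In particular, a partition of $S$ into ordered pairs orients $S$.

Suppose that two sets become identified once some disjoint ordered pairs are
removed from each of them. Then an orientation of one set determines an
orientation of the other. We call this correspondence {\em transport}.

The next lemma is standard. Its first part is familiar from the theory of
Pfaffians.

\begin{lem}\label{lem:or}
\leavevmode
\begin{enumerate}
\item Consider two partitions of $S$ into ordered pairs. Viewed as directed
edges, the pairs form a union of cycles. Choose a direction on each cycle. The
difference of the two orientations of $S$ is the number of cycles plus the
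number of edges that point in the chosen direction.
\item Let $\mu\colon S\to S'$ be a bijection between disjoint sets with $n$
elements, and let $o$ be an orientation of $S$. The orientation of $S\sqcup S'$
given by the pairs $(s,\mu(s))$ differs from $o\wedge\mu(o)$ by $\binom n2$.
\end{enumerate}
\end{lem}
\begin{proof}
If all edges of a cycle point in the chosen direction, then the two orderings of
its vertices differ by a cyclic permutation of even length, which is odd.
Reversing an edge changes the difference by one. This proves~(1). For~(2), count
the inversions of the shuffle.
\end{proof}

We will use that $\binom{2k}2\equiv k$ and
$\binom{n+2k}2\equiv\binom n2+k$ modulo $2$.

\subsection{The Khovanov complex and the maps $\nu$ and $T$}\label{sec:complex}
Fix a diagram of $L$ on the oriented $2$-sphere and number its crossings from
$1$ to $n$. A {\em state} $r\in\{0,1\}^n$ resolves the diagram into disjoint
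circles. If $r_c=0$, then changing $r_c$ to $1$ is a surgery along a short arc
at the crossing $c$. Such a change is an {\em edge} of the cube. We orient the
arc at each crossing once and for all. An edge either {\em merges} the circles
at the tail and at the head of its arc, or {\em splits} one circle into two,
which run along the left and the right side of the arc. Circles that meet none
of the arcs under consideration are {\em passive}.

A {\em generator} is a state with a label $1$ or $x$ on each circle. We often
write it as the product of the symbols $x_C$ over the circles $C$ labeled $x$.
Each edge $e$ has a Khovanov map $d_e$ and a Turner map $T_e$. They keep the
labels of passive circles and are given on the others by
\[
\begin{array}{lll}
\text{merge:}& d_e(1)=1,\quad d_e(x_A)=d_e(x_B)=x,& T_e(x_Ax_B)=x;\\[1mm]
\text{split:}& d_e(1)=x_A+x_B,\quad d_e(x)=x_Ax_B,& T_e(1)=1.
\end{array}
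\]
Here $A$ and $B$ are the two circles involved, and all other values are zero.
We write $u\prec y$ if $y$ appears in $d_e(u)$ for some $e$, and call this a
{\em $d$-arrow}. Similarly, a {\em $T$-arrow} goes from $u$ to a generator
appearing in some $T_e(u)$. A {\em $\nu$-arrow} $u\nuto u'$ changes one label
$x$ to $1$. A {\em path} of type $\nu dd$, for instance, is a sequence
$u\nuto u'\prec y\prec z$. Types of paths are read from left to right, while
maps are composed from right to left.

If $e$ changes the crossing $c$ in the state $r$, put
$\sg(e)=\sum_{t<c}r_t\in\Z_2$. For a $d$-arrow along $e$ we also write
$\sg(u,y)=\sg(e)$. The integer Khovanov differential is
$\sum_e(-1)^{\sg(e)}d_e$. Over $\Z_2$ we put
\[
d=\sum_ed_e,\qquad T=\sum_eT_e,\qquad
d^\sg=\sum_e\sg(e)d_e,\qquad T^\sg=\sum_e\sg(e)T_e .
\]
The map $T$ commutes with $d$ and induces the differential $d_T$ on
homology~\cite{Tu}.

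\begin{lem}[{\cite[Section~4]{Sh2}}]\label{lem:edge}
Let $u$ and $v$ be generators at the two ends of an edge. Denote by $p$ and $q$
the numbers of paths from $u$ to $v$ of types $\nu d$ and $d\nu$, respectively.
If there is a $T$-arrow from $u$ to $v$, then $(p,q)=(2,0)$ for a merge and
$(p,q)=(0,2)$ for a split. Otherwise $p=q\le1$.
\end{lem}
\begin{proof}
If $u$ and $v$ differ on a passive circle, then the $\nu$-arrow must act on that
circle, and $p=q\le1$. Otherwise we may discard the passive circles. For a
merge, the pairs $(u,v)$ that admit a path are $(x_A,1)$ and $(x_B,1)$, with
$p=q=1$, and $(x_Ax_B,x)$, with $(p,q)=(2,0)$. For a split, they are $(x,x_A)$
and $(x,x_B)$, with $p=q=1$, and $(1,1)$, with $(p,q)=(0,2)$.
\end{proof}

In particular, $\nu$ commutes modulo $2$ with every $d_e$.

A {\em face} $\square$ consists of a state $r$ and two crossings $c<c'$ with
$r_c=r_{c'}=0$. It has two {\em routes}. The first route changes $c$ and then
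$c'$, and the second one changes them in the opposite order. Put
$a=\sum_{t<c}r_t$ and $b=\sum_{t<c'}r_t$. The values of $\sg$ on the successive
edges are
\begin{equation}\label{eq:signs}
(a,\,b+1)\ \text{ on the first route},\qquad (b,\,a)\ \text{ on the second}.
\end{equation}
The composition of the two maps $d_e$ is the same for both routes. We denote it
by $m_\square$.

\subsection{The formula of Lipshitz and Sarkar}
Let $u$ and $z$ be generators at the initial and the final state of a face. The
{\em face matching} is a bijection between the $dd$-paths from $u$ to $z$ along
the first route and those along the second. There is at most one path on each
route, so no choice is needed, except when the face is a {\em ladybug}. This
means that the ends of its arcs $\alpha$ and $\beta$ lie on one circle and
alternate. If this circle is labeled $1$ in $u$ and the resulting circle is
labeled $x$ in $z$, each route can carry two paths. They are distinguished by
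the intermediate circle that receives $x$.

The ends of the arcs cut the circle of a ladybug into four segments. A pair of
opposite segments matches the two circles created by $\alpha$ with the two
circles created by $\beta$, and hence matches the paths. One uses either the
{\em right pair} for all ladybugs or the {\em left pair} for all of them,
see~\cite[Section~5.4]{LS1}. The right pair consists of the segments reached by
traveling along an arc and turning right.

Let $\zeta$ be a cocycle of bidegree $(i,j)$, viewed as a set of generators. For
each generator $y$, divide the set $\{u\in\zeta:u\prec y\}$ into pairs. Call a
pair $\{u,u'\}$ {\em balanced} if $\sg(u,y)=\sg(u',y)$, and order every balanced
pair. For a generator $z$ of bidegree $(i+2,j)$, form a graph $\Gamma(z)$ whose
vertices are the paths $u\prec y\prec z$ with $u\in\zeta$. Two vertices are
joined by a {\em face edge} if they correspond under the face matching. They are
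joined by a {\em pair edge} if they share $y$ and their initial generators form
one of the chosen pairs. Thus $\Gamma(z)$ is a union of cycles.

Let $\#\Gamma(z)$ be the number of these cycles. Choose a direction on each of
them, and let $g(z)$ be the number of balanced pair edges that point in this
direction. Let $f(z)$ be the sum over all face edges of the numbers
$f(\square)=\bigl(\sum_{t<c}r_t\bigr)\bigl(\sum_{c<t<c'}r_t\bigr)$.

\begin{thm}[{\cite[Theorem~2]{LS2}}]\label{thm:LS}
The class $\Sq^2[\zeta]$ is represented by
\[
\sum_z\bigl(\#\Gamma(z)+f(z)+g(z)\bigr)\,z .
\]
\end{thm}

Reflecting the sphere and switching all crossings gives a diagram of the same
link with the same cube, and interchanges the right and the left pairs. So the
theorem applies to both choices, and they give isomorphic operations.

\subsection{Szab\'o's differential}\label{sec:szabo}
The differential $d_2$ is induced by a chain map $\partial_2$, which is a sum of
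maps assigned to faces~\cite{Sz}. These maps keep the labels of passive circles,
and they vanish if the two arcs together with the circles that they meet form a
disconnected set. Szab\'o's sixteen connected configurations fall into five
families. Below, $\alpha$ and $\beta$ are the two arcs, and all values that are
not listed are zero.

\begin{enumerate}
\item[(S1)] {\em Two merges.} The arcs $\alpha$ and $\beta$ join circles $A$
and $B$, respectively, to a third circle $M$. If both arcs point toward $M$, or
both point away from it, then $x_Ax_B\mapsto x$.
\item[(S2)] {\em Two splits.} One circle becomes three: $A$, cut off by
$\alpha$, then $B$, cut off by $\beta$, and the remaining circle $M$. If $A$ and
$B$ both lie on the left of their arcs, or both lie on the right, then
$1\mapsto x_M$.
\item[(S3)] {\em A merge and a split.} The arc $\alpha$ joins $A$ to $M$. The
arc $\beta$ splits $M$ into a circle $M'$ that meets $\alpha$ and a circle $B$.
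The final circles are $B$ and the merger $M''$ of $A$ and $M'$. If the
statements ``$A$ is at the tail of $\alpha$'' and ``$B$ is on the preferred side
of $\beta$'' are both true or both false, then $x_A\mapsto x_{M''}$.
\item[(S4)] {\em Two circles joined by both arcs.} If the arcs point from the
same circle, then $1\mapsto1$. Otherwise the generator with two labels $x$ goes
to the generator with two labels $x$.
\item[(S5)] {\em Ladybugs.} There are two oriented ladybugs up to isotopy, and
they are interchanged by reversing one arc. For one of them, $1\mapsto1$ and
$x\mapsto x$. For the other one, the map is zero.
\end{enumerate}
The {\em preferred side} in (S3) is either always the left or always the right
one. It is fixed by Szab\'o's pictures, as is the choice in (S5). Our argument
works for any of these choices.

Call an oriented ladybug {\em coherent} if the face matching takes the circle on
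the left of $\alpha$ to the circle on the left of $\beta$. Exactly one of the
two oriented ladybugs is coherent. Which one it is changes when the right pair
is replaced with the left pair.

\begin{conv}\label{conv}
We define $\Sq^2$ using that one of the two pairs for which the ladybug with
non-zero map in (S5) is not coherent.
\end{conv}

\section{Steenrod squares and the operator $\nu$}\label{sec:main}

\subsection{Another formula for $\Sq^2$}
It is convenient to allow repeated generators. Let $Z$ be a finite set together
with a map to the generators of bidegree $(i,j)$, and let $\zeta$ be the sum
modulo $2$ of the images of its elements. Assume that $d\zeta=0$. For a type $W$
and a generator $z$, let $Z_W(z)$ be the set of pairs that consist of an element
of $Z$ and a $W$-path from its image to $z$.

Every set $Z_d(y)$ has even cardinality $2k(y)$. Put $k=\sum_yk(y)\,y$ modulo
$2$. The integer differential of $Z$ equals $2k(y)$ at $y$, minus twice the
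number of arrows with $\sg=1$. Therefore
\begin{equation}\label{eq:sq1}
\Sq^1[\zeta]=[\,k+d^\sg\zeta\,].
\end{equation}

Choose an orientation of every $Z_d(y)$. The set
$Z_{dd}(z)=\bigsqcup_{y\prec z}Z_d(y)$ then has two orientations. The {\em block
orientation} is the product of the chosen ones. The {\em face orientation} is
given by the pairs of the face matching, with the path along the first route
listed first. Let $\kappa(z)$ be their difference, and put
\[
\kappa=\sum_z\kappa(z)\,z,\qquad
\varphi=\sum_\square\bigl(f(\square)+a+b\bigr)\,m_\square .
\]

\begin{prop}\label{prop:sq}
The class $\Sq^2[\zeta]$ is represented by $\kappa+d^\sg k+\varphi\zeta$.
\end{prop}
\begin{proof}
Reversing the orientation of $Z_d(y)$ adds $dy$ to $\kappa$. So we are free to
choose these orientations.

Suppose first that $Z=\zeta$ has no repetitions. Choose pairs as in
Theorem~\ref{thm:LS}, and order each unbalanced pair so that its member with
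$\sg=0$ comes first. These ordered pairs orient the sets $Z_d(y)$. Now all edges
of $\Gamma(z)$ are directed. By Lemma~\ref{lem:or}(1), $\kappa(z)$ equals
$\#\Gamma(z)$ plus the number of edges that point in the chosen direction. The
balanced edges contribute $g(z)$ to this number.

To count the others, give the vertex $u\prec y\prec z$ the weight
$\epsilon=\sg(u,y)+\sg(y,z)\in\Z_2$. The weight is the same at the two ends of a
balanced edge and differs at the ends of any other edge. Let $F$ be the number
of face edges, which is also the number of pair edges, and let $E$ be the number
of balanced edges. If the $2F-E$ other edges all pointed from $\epsilon=0$ to
$\epsilon=1$, then exactly half of them would follow the chosen direction. By
\eqref{eq:signs}, a face edge points the opposite way exactly when $a+b+1=1$. An
unbalanced edge does so exactly when $\sg(y,z)=1$. Hence, modulo $2$,
\[
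\kappa(z)=\#\Gamma(z)+g(z)+\Bigl(F-\frac E2\Bigr)
+\sum_{\text{face}}(a+b+1)+\sum_{\text{unbalanced}}\sg(y,z).
\]
The face matching shows that the two weights occur equally often. So half of the
balanced edges have weight $1$, and
\[
\frac E2\equiv\sum_{\text{balanced}}\bigl(\sg(u,y)+\sg(y,z)\bigr).
\]
The sum of $\sg(y,z)$ over all pair edges is the coefficient of $z$ in $d^\sg k$.
The sum of $\sg(u,y)$ over the balanced edges is the coefficient of $z$ in
$d\xi$, where $\xi(y)$ is the number of balanced pairs at $y$ with $\sg=1$. The
sum of $f(\square)+a+b$ over the face edges is the coefficient of $z$ in
$\varphi\zeta$. We obtain
\[
\sum_z\bigl(\#\Gamma(z)+f(z)+g(z)\bigr)z=\kappa+d^\sg k+\varphi\zeta+d\xi,
\]
and Theorem~\ref{thm:LS} applies.

It remains to see what happens when two copies $u',u''$ of a generator $u$ are
added to $Z$. Append the ordered pair $(u',u'')$ to $Z_d(y)$ for each
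$y\succ u$. Every matched pair of paths from $u$ to $z$ then gives four new
elements of $Z_{dd}(z)$, and their block and face orderings differ by a
transposition. So $\kappa$ changes by $\sum_\square m_\square u$. The cochain $k$
changes by $du$, and \eqref{eq:signs} gives
$d^\sg du=\sum_\square(a+b+1)m_\square u$. The total change is
$\sum_\square(a+b)m_\square u=d(d^\sg u)$, which is a coboundary.
\end{proof}

\subsection{Exchanging $\nu$ and $d$}
By Lemma~\ref{lem:edge}, every $T$-arrow accounts for two paths. We order them as
follows.
\begin{itemize}
\item For a merge, the path on which $\nu$ acts on the tail circle is first.
\item For a split, the path that puts $x$ on the circle on the preferred side is
first.
\end{itemize}
All other paths of types $\nu d$ and $d\nu$ correspond to each other bijectively.
Thus orientations can be transported between sets of paths of these two types.
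The same goes for longer paths, if we exchange two adjacent letters of the type
and keep the remaining arrows fixed.

\begin{defin}\label{def:theta}
Let $u$ and $z$ be generators at the initial and the final state of a face. Let
$P_1$ and $P_2$ be the sets of $\nu dd$-paths from $u$ to $z$ along the first and
the second route. Let $Q_1$ and $Q_2$ be the corresponding sets of
$dd\nu$-paths. The face matching gives bijections $\mu\colon P_1\to P_2$ and
$\mu\colon Q_1\to Q_2$. The exchanges $\nu dd\to d\nu d\to dd\nu$ give transports
$\tau_1$ from $P_1$ to $Q_1$ and $\tau_2$ from $P_2$ to $Q_2$. For an orientation
$o$ of $P_1$, let $\Theta(u,z)\in\Z_2$ be the difference between
$\tau_2\mu(o)$ and $\mu\tau_1(o)$. Put $\Theta u=\sum_z\Theta(u,z)\,z$.
\end{defin}

Clearly, $\Theta(u,z)$ depends neither on $o$ nor on the order of the routes.

\begin{lem}\label{lem:key}
$\Theta=\partial_2$.
\end{lem}

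This lemma is proved in Section~\ref{sec:lemma}.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z$, $\zeta$, $k$ and $\kappa$ as above. Let $Z'$ be the set of all
$\nu$-arrows that start at elements of $Z$, mapped to their endpoints. It
represents the cocycle $\nu\zeta$. Denote its data by $k'$ and $\kappa'$.
Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:k}
k'=\nu k+T\zeta .
\end{equation}
Each of the sets $Z_{d\nu}(v)$, $Z_{d\nu d}(z)$ and $Z_{dd\nu}(z)$ is a disjoint
union of copies of the even sets $Z_d(y)$, so it has a block orientation. We
orient $Z'_d(v)=Z_{\nu d}(v)$ by transport from the block orientation of
$Z_{d\nu}(v)$.

Fix $z$ of bidegree $(i+2,j+2)$. The block and face orientations of
$Z_{\nu dd}(z)=Z'_{dd}(z)$ differ by $\kappa'(z)$. Those of
$Z_{dd\nu}(z)=\bigsqcup_{w\nuto z}Z_{dd}(w)$ differ by the coefficient of $z$ in
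$\nu\kappa$. We transport both orientations from the first set to the second.

{\em The block orientation.} By our choice, it goes to the block orientation of
$Z_{d\nu d}(z)$. The next exchange takes blocks to blocks, except that each
$T$-arrow from $y$ to $z$ removes or inserts two copies of $Z_d(y)$. These copies
are oriented by ordered pairs rather than as blocks. By Lemma~\ref{lem:or}(2),
this makes a difference of $\binom{2k(y)}2\equiv k(y)$. So the transported
orientation differs from the block orientation of $Z_{dd\nu}(z)$ by the
coefficient of $z$ in $Tk$.

{\em The face orientation.} Each element of $Z$ contributes an even set of paths,
so we may treat the elements separately. Take one with image $u$, and use the
notation of Definition~\ref{def:theta}. Put $p=|P_1|=|P_2|$ and
$q=|Q_1|=|Q_2|$. By Lemma~\ref{lem:or}(2), the face orientation of
$P_1\sqcup P_2$ differs from $o\wedge\mu(o)$ by $\binom p2$. The latter is
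transported to $\tau_1(o)\wedge\tau_2\mu(o)$, which differs from the face
orientation of $Q_1\sqcup Q_2$ by $\Theta(u,z)+\binom q2$.

Now $\binom p2+\binom q2\equiv(p-q)/2$. By Lemma~\ref{lem:edge}, this number is
congruent to the number of paths from $u$ to $z$ along one route that consist of
a $T$-arrow and a $d$-arrow, in either order. Thus the map
$\lambda_\square=T_{e'}d_e+d_{e'}T_e$, where $e$ and $e'$ are the successive
edges of a route, is the same for both routes. With
$\lambda=\sum_\square\lambda_\square$, the transported orientation differs from
the face orientation of $Z_{dd\nu}(z)$ by the coefficient of $z$ in
$(\Theta+\lambda)\zeta$.

Transport preserves differences, so
\begin{equation}\label{eq:kappa}
\kappa'+\nu\kappa=Tk+(\Theta+\lambda)\zeta .
\end{equation}
Since $\nu$ commutes with every $d_e$, it commutes with $d^\sg$ and $\varphi$.
By Proposition~\ref{prop:sq}, \eqref{eq:k} and~\eqref{eq:kappa}, the class
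$(\Sq^2\nu+\nu\Sq^2)[\zeta]$ is represented by
\begin{equation}\label{eq:total}
\kappa'+\nu\kappa+d^\sg T\zeta
=\Theta\zeta+T(k+d^\sg\zeta)+(\lambda+Td^\sg+d^\sg T)\zeta .
\end{equation}

We claim that
\begin{equation}\label{eq:homotopy}
\lambda+Td^\sg+d^\sg T=dT^\sg+T^\sg d .
\end{equation}
Consider a route with successive edges $e$ and $e'$. Its contributions to
$Td^\sg+d^\sg T$ and to $dT^\sg+T^\sg d$ add up to
$(\sg(e)+\sg(e'))\lambda_\square$. By \eqref{eq:signs}, the two routes of a face
together give $(a+b+1)\lambda_\square+(a+b)\lambda_\square=\lambda_\square$. This
proves~\eqref{eq:homotopy}.

As $d\zeta=0$, the last term of \eqref{eq:total} is a coboundary. By
Lemma~\ref{lem:key} and~\eqref{eq:sq1}, we get
\begin{equation}\label{eq:comm}
\Sq^2\nu+\nu\Sq^2=d_2+d_T\Sq^1 .
\end{equation}
Finally, $d_T\Sq^1=(\Sq^1\nu+\nu\Sq^1)\Sq^1=\Sq^1\nu\Sq^1$ by
Theorem~\ref{thm:nu}.
\end{proof}

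\begin{proof}[Proof of Corollary~\ref{cor:block}]
If the marked circle has the label $x$, it keeps this label under all $d$-arrows
and $T$-arrows, and under the maps (S1)--(S5). In view of \eqref{eq:sq1} and
Theorem~\ref{thm:LS}, the operations $\Sq^1$, $\Sq^2$, $d_T$ and $d_2$ preserve
$\rKh(L)$. For $w\in\rKh(L)$, formula \eqref{eq:comm} reads
\[
\Sq^2(\nu w)=\bigl(\widetilde d_2+\widetilde d_T\widetilde{\Sq}{}^1\bigr)w
+\nu\,\widetilde{\Sq}{}^2w .
\]
This gives the first matrix. For the second one, we must check that $d_2$
commutes with $\nu$. Since $\nu^2=0$, Theorem~\ref{thm:main} yields
\[
d_2\nu+\nu d_2=\Sq^1\nu\Sq^1\nu+\nu\Sq^1\nu\Sq^1=d_T^2=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The hypothesis says that $\widetilde{\Sq}{}^1=0$. We have
\[
\Kh^{i,j}(L)=\rKh{}^{i,j+1}(L)\oplus\nu\,\rKh{}^{i,j-1}(L).
\]
By Corollary~\ref{cor:block}, the restriction of $\widetilde d_2$ to
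$\rKh{}^{i,j-1}(L)$ is a block of the matrix of $\Sq^2$ on this space. This
proves~\eqref{eq:rank}. If $d_2\ne0$, then $\widetilde d_2\ne0$ and hence
$\Sq^2\ne0$, whereas $\Sq^2$ vanishes on a wedge of Moore spectra.

The operation $\widetilde{\Sq}{}^2$ changes $2i-j$ by $4$, and adjacent diagonals
differ by $2$. Under the additional hypothesis, $\widetilde d_2$ is therefore the
only block of $\Sq^2$ that can be non-zero. Then the ranks of $\Sq^2$ give the
ranks of $\widetilde d_2$ and of $d_2$ in every bidegree, and these determine
$E_3$.
\end{proof}

The next differential has bidegree $(3,4)$, so an analogue of
Theorem~\ref{thm:main} would have to involve an operator that changes two labels
at once. The obvious candidate, the divided square of $\nu$, does not commute
with $d$.

\begin{question}
Is each $d_k$ with $k>2$ a higher-order operation built from the Steenrod squares
and the divided powers of $\nu$?
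\end{question}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

Fix a face with arcs $\alpha$ and $\beta$, and generators $u$ and $z$ at its
initial and final states. We speak of the {\em $\alpha$-route} or the
{\em $\beta$-route} according to the arc that is used first. We may assume that
$z$ has the bidegree of $u$ plus $(2,2)$, since otherwise there are no paths and
both sides of the lemma vanish.

If neither route passes through a $T$-arrow, then all exchanges are bijections.
If, moreover, $P_1$ has at most one element, then $\Theta(u,z)=0$. We call such a
pair $(u,z)$ {\em trivial}.

\subsection{Passive circles and disconnected faces}
Suppose that $u$ and $z$ differ on a passive circle. Then the $\nu$-arrow of
every path acts on that circle. The exchanges only change the moment at which it
acts, and the face matching ignores passive labels. So $\Theta(u,z)=0$. If $u$
and $z$ agree on all passive circles, then no path changes these labels. From now
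on we discard the passive circles.

Suppose next that $\alpha$ and $\beta$ meet disjoint sets of circles. The
bidegrees determine on which of these two sets the $\nu$-arrow acts. Say it is
the set that meets $\alpha$. Then exchanging $\nu$ with the edge of $\beta$ is
the obvious bijection. Both $\tau_1$ and $\tau_2$ are the transport across the
edge of $\alpha$, and $\Theta(u,z)=0$.

It remains to go through the five connected families.

\subsection{Two merges}
The pairs with one label $x$ in $u$ and $z=1$ are trivial. Otherwise $u$ has two
labels $x$ and $z=x$. There are no $dd\nu$-paths. On each route there are two
$\nu dd$-paths, one for each label $x$ on which $\nu$ can act, and the face
matching preserves this choice. The transport removes them as an ordered pair at
the merge where the two labels meet. The label on the tail side of that merge
comes first. So $\Theta(u,z)=1$ exactly when the two routes order the labels
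differently.

If $u=x_Ax_M$, the labels meet at $\alpha$ on both routes, and the orders agree.
The case $u=x_Bx_M$ is symmetric. Let $u=x_Ax_B$. On the $\alpha$-route, $x_A$ is
first if $\beta$ points away from $M$. On the $\beta$-route, $x_A$ is first if
$\alpha$ points toward $M$. The orders differ exactly when both arcs point toward
$M$ or both point away from it. This is~(S1).

\subsection{Two splits}
The pairs with $u=x$ are trivial. Otherwise $u=1$, and $z$ has one label $x$ and
two labels $1$. There are no $\nu dd$-paths. On each route there are two
$dd\nu$-paths, one for each of the two circles labeled $1$ in $z$ on which $\nu$
can act. The transport inserts them as an ordered pair at the split that
separates these two circles. The circle on the preferred side comes first.

If $z=x_A$, this split is $\beta$ on both routes, and the orders agree. The case
$z=x_B$ is symmetric. Let $z=x_M$. On the $\alpha$-route, $A$ is first if it lies
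on the preferred side of $\alpha$. On the $\beta$-route, $B$ is first if it lies
on the preferred side of $\beta$. The orders differ exactly when $A$ and $B$ lie
on the same side of their arcs. This is~(S2).

\subsection{A merge and a split}
Here $u$ and $z$ have the same number of labels $x$. If this number is zero, both
routes insert one ordered pair, at $\beta$, and order it by the preferred side of
$\beta$. If it is two, both routes remove one ordered pair, at $\alpha$, and
order it by the tail of $\alpha$. In either case $\Theta(u,z)=0$.

If the number is one, each of the sets $P_1$, $P_2$, $Q_1$, $Q_2$ has one
element. The $\alpha$-route passes through no $T$-arrow. The $\beta$-route passes
through a $T$-arrow only if $u=x_A$ and $z=x_{M''}$, so the other three pairs are
trivial. For this remaining pair, the $\beta$-route carries three
$d\nu d$-paths:
\begin{align*}
\pi_1&\colon\ x_A\prec x_Ax_{M'}\nuto x_{M'}\prec x_{M''},\\
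\pi_2&\colon\ x_A\prec x_Ax_{M'}\nuto x_A\prec x_{M''},\\
\pi_3&\colon\ x_A\prec x_Ax_B\nuto x_A\prec x_{M''}.
\end{align*}
The first exchange identifies the $\nu dd$-path with $\pi_1$ and inserts the pair
$\{\pi_2,\pi_3\}$. In this pair, $\pi_3$ is first if $B$ is on the preferred side
of $\beta$. The second exchange removes the pair $\{\pi_1,\pi_2\}$ and identifies
$\pi_3$ with the $dd\nu$-path. In this pair, $\pi_1$ is first if $A$ is at the
tail of $\alpha$.

If both conditions hold, we compare $\pi_1\wedge(\pi_3\wedge\pi_2)$ with
$(\pi_1\wedge\pi_2)\wedge\pi_3$. These orientations are opposite, so
$\Theta(u,z)=1$. The failure of either condition reverses one pair and changes
$\Theta(u,z)$ by one. This is~(S3).

\subsection{Two circles joined by both arcs}
Each route is a merge followed by a split. Again $u$ and $z$ have the same number
of labels $x$, and the pairs with one such label are trivial.

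Let $u=1$ and $z=1$. The two $dd\nu$-paths on a route correspond to the two final
circles. They are ordered by the preferred side of $\beta$ on the $\alpha$-route,
and by the preferred side of $\alpha$ on the $\beta$-route. The arcs cut the
annulus between the initial circles into two discs, which are bounded by the
final circles. If the arcs point from the same circle, then each disc lies on the
left of one arc and on the right of the other. So the orders differ in this case,
and they agree otherwise.

Let $u$ and $z$ have two labels $x$. The two $\nu dd$-paths on a route correspond
to the two initial circles. They are ordered by the tail of $\alpha$ on one route
and by the tail of $\beta$ on the other. The orders differ exactly when the arcs
point from different circles. Together, these two computations give~(S4).

\subsection{Ladybugs}
Now $u=z=1$ or $u=z=x$. In both cases the two paths on a route correspond to the
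two intermediate circles, according to which of them carries $x$. The face
matching acts on the paths as it does on these circles.

Let $u=z=1$. The two $dd\nu$-paths are inserted as an ordered pair at the split,
with the circle on the preferred side first. Hence $\Theta(1,1)=0$ exactly when
the ladybug is coherent.

Let $u=z=x$. The first exchange turns a path $x\nuto1\prec y\prec x$ into the
path that splits $x$ into two labels $x$, reaches $y$ by a $\nu$-arrow, and then
merges. The second exchange removes these two paths as an ordered pair. On the
first of them $\nu$ acts on the tail circle of the merging arc, so $y$ has the
label $x$ on its head circle. Hence $\Theta(x,x)=0$ exactly when the face
matching takes the circle that contains the head of $\beta$ to the circle that
contains the head of $\alpha$.

This condition is equivalent to coherence. To see it, place the ends of the arcs
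at the east, north, west and south points of a round circle. Let $\alpha$ run
inside from east to west, and let $\beta$ run outside from north to south.
Surgery along $\alpha$ creates a northern and a southern circle. The southern one
lies on the left of $\alpha$ and contains the head of $\beta$. Surgery along
$\beta$ creates an eastern and a western circle. The western one lies on the left
of $\beta$ and contains the head of $\alpha$. So both conditions say that the
southern circle is matched with the western one. Reversing an arc negates both
conditions.

Therefore $\Theta$ is zero on a coherent ladybug, and it is given by $1\mapsto1$
and $x\mapsto x$ on the other one. By Convention~\ref{conv}, this is~(S5). All
cases have been checked, and $\Theta=\partial_2$.\qed

\begin{thebibliography}{SSS}

\bibitem[CM]{CM}
F.~Cantero Mor\'an, {\sl Higher Steenrod squares for Khovanov homology},
Adv. Math. {\bf 369} (2020), 107153.

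\bibitem[Kh]{Kh}
M.~Khovanov, {\sl A categorification of the Jones polynomial},
Duke Math. J. {\bf 101} (2000), 359--426.

\bibitem[LS1]{LS1}
R.~Lipshitz and S.~Sarkar, {\sl A Khovanov stable homotopy type},
J. Amer. Math. Soc. {\bf 27} (2014), 983--1042.

\bibitem[LS2]{LS2}
R.~Lipshitz and S.~Sarkar, {\sl A Steenrod square on Khovanov homology},
J. Topol. {\bf 7} (2014), 817--848.

\bibitem[OS]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, {\sl On the Heegaard Floer homology of branched
double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

\bibitem[R]{R}
A.~Rajapakse, {\sl A Steenrod square on Khovanov homology and a cup-$i$ product},
arXiv:2603.16221.

\bibitem[SSS]{SSS}
S.~Sarkar, C.~Seed, and Z.~Szab\'o, {\sl A perturbation of the geometric spectral
sequence in Khovanov homology}, Quantum Topol. {\bf 8} (2017), no.~3.

\bibitem[Se1]{Se1}
C.~Seed, {\sl Computations of Szab\'o's geometric spectral sequence in Khovanov
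homology}, arXiv:1110.0735.

\bibitem[Se2]{Se2}
C.~Seed, {\sl Computations of the Lipshitz--Sarkar Steenrod square on Khovanov
homology}, arXiv:1210.1882.

\bibitem[Sh1]{Sh1}
A.~Shumakovitch, {\sl Torsion of Khovanov homology},
Fund. Math. {\bf 225} (2014), 343--364.

\bibitem[Sh2]{Sh2}
A.~Shumakovitch, {\sl Torsion in Khovanov homology of homologically thin knots},
arXiv:1806.05168.

\bibitem[Sz]{Sz}
Z.~Szab\'o, {\sl A geometric spectral sequence in Khovanov homology},
J. Topol. {\bf 8} (2015), 1017--1044.

\bibitem[Tu]{Tu}
P.~Turner, {\sl Calculating Bar-Natan's characteristic two Khovanov homology},
J. Knot Theory Ramifications {\bf 15} (2006), 1335--1356.

\end{thebibliography}
\end{document}
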